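\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\BLC}{\mathcal{B}_{\mathrm{LC}}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\title{An elementary construction of periodic solutions\\ for the perturbed Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barutello, Ortega and Verzini proved that the equation
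\[
\ddot x=-\frac{x}{|x|^3}+p(t),\qquad x\in\R^d,
\]
has infinitely many generalized $T$-periodic solutions whenever $d\in\{2,3\}$ and $p$ is $T$-periodic and of class $C^1$. We give a short, self-contained proof, which is the same for every $d\ge1$. Near the centre there are compact families of regularized orbits that almost close up. We close each orbit with a straight segment and show that the segment reduces to a point when the action is largest. Neither minimax theory nor Floer theory is needed.
\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 70F16, 34C25, 70F05.}

\section{Introduction}

Fix $T>0$ and a $T$-periodic function $p\in C^1(\R;\R^d)$, and let $p$ act as an external force in the Kepler problem:
\begin{equation}\label{eq:kepler}
\ddot x=-\frac{x}{|x|^3}+p(t),\qquad x\in\R^d.
\end{equation}
We look for periodic motions in the following class, taken from \cite{BOZ,BOV}, in which the particle may hit the centre and bounce back.

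\begin{definition}\label{def:gen}
A continuous map $x\colon\R\to\R^d$ is a \emph{generalized solution} of \eqref{eq:kepler} if
\begin{enumerate}
\item its zeros, called \emph{collisions}, form a discrete set;
\item away from collisions, $x$ is of class $C^2$ and solves \eqref{eq:kepler};
\item at each collision, the direction $x/|x|$ and the Kepler energy $\frac12|\dot x|^2-1/|x|$ have finite two-sided limits.
\end{enumerate}
\end{definition}

On the line, Ortega \cite{Ortega} obtained periodic solutions of this kind from the Poincar\'e--Birkhoff theorem. For $d=2,3$, Boscaggin, Ortega and Zhao \cite{BOZ} found any prescribed number of them under a sufficiently small force, and for $d=2$ Boscaggin, Dambrosio and Papini \cite{BDP} found one without smallness assumptions. Barutello, Ortega and Verzini \cite[Theorems 5.1 and 6.1]{BOV} then showed that, \emph{for $d=2,3$ and every $p$ as above, \eqref{eq:kepler} has infinitely many generalized $T$-periodic solutions}.

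We know of two approaches to this theorem. The one in \cite{BOV} applies the Krasnoselskii genus to non-local functionals on spaces of paths. In dimension three it also requires the construction of a Hilbert manifold and the Cerami compactness condition. The other, due to Zhao \cite{Zhao}, covers all dimensions and all forces with a $C^\infty$ potential near the centre. It perturbs the small Kepler orbits that make $n$ revolutions in time $T$. After rescaling, the perturbation of the regularized Hamiltonian is small in $C^1$, but in general not in $C^2$. For this reason the bifurcation theorem used in \cite{BOZ} is replaced there by an argument from local Rabinowitz--Floer homology.

The purpose of this note is to prove the theorem, for all $d\ge1$ and all $p$ of class $C^1$, using only Gronwall's inequality, the contraction and implicit function theorems, Stokes' formula, and the existence of a maximum on a compact manifold. The precise statement is Theorem~\ref{thm:main}.

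The closest earlier work is \cite{Zhao}, where one already finds the small orbits, Moser's regularization and a shift of the time variable. The difference, in Section~\ref{sec:reg}, is that we scale the regularizing variables with the Kepler energy instead of the total energy, as one does with osculating elements. The variables are then not canonical, but the equations contain $p$ and not $\dot p$. In Section~\ref{sec:almost} a single application of Gronwall's inequality shows that the flow is $C^1$-close to the unperturbed one over all $n$ revolutions. This yields a family of almost closed orbits, parametrized by a compact manifold. In Section~\ref{sec:periodic} we show that the orbit of largest action is closed.

The ingredients are classical. The change of variables comes from Moser \cite{Moser70} and Ligon and Schaaf \cite{LS}; see the ``Moser fibration'' in \cite{HdL}. The description of the regularized phase space as a complex cone goes back to Souriau \cite{Souriau}. The plan of first solving the equations in which there is a twist, and then taking an extremum of the action, is that of Birkhoff and Lewis \cite{BL}, as developed by Moser \cite{Moser77,Moser78}. Everything we need from these sources is proved below.

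For $d=2$, the statement in \cite{BOV} also says that the solutions come from antiperiodic critical points of a certain functional. Appendix~\ref{app:LC} recovers this additional information. It plays no part in the existence proof.

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item $\scalar{\cdot}{\cdot}$ and $|\cdot|$ denote the real Euclidean product and norm, in $\R^k$ and in $\C^k\cong\R^{2k}$.
\item $z\cdot w=\sum_j z_jw_j$ is the complex bilinear product, so that $z\cdot w=\scalar{z}{\bar w}+i\scalar{z}{i\bar w}$.
\item Vectors of $\R^{d+1}$ are written $\xi=(\xi_0,\hat\xi)\in\R\times\R^d$.
\item $O(\eps^k)$ is a quantity bounded by $C\eps^k$, where $C$ depends only on $d$, $T$ and $p$. We write $O_1(\eps^k)$ for a $C^1$ map that satisfies such a bound together with its first derivatives.
\end{itemize}

\section{The regularized system and generalized solutions}\label{sec:reg}

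The regularized phase space will be the cone
\[
Q:=\{z\in\C^{d+1}\setminus\{0\}: z\cdot z=0\},
\]
and the time will be replaced by a new variable $\theta$. It is convenient to define all quantities on the larger set $\Omega:=(\C^{d+1}\setminus\{0\})\times\R$. For $(z,\theta)\in\Omega$ we write
\[
L:=|z|^2,\qquad z=\sqrt{L/2}\,(u+i\xi),\qquad u,\xi\in\R^{d+1}.
\]
Then $z\in Q$ if and only if $u$ and $\xi$ are orthonormal. We set
\begin{equation}\label{eq:xt}
r:=L^2(1-\xi_0),\qquad x:=-L^2\big[(1-\xi_0)\hat u+u_0\hat\xi\,\big],\qquad \kappa:=L^3u_0,\qquad t:=\theta+\kappa.
\end{equation}
The functions $x(z)$ and $\kappa(z)$ are smooth and positively homogeneous, of degrees $4$ and $6$. Finally, we introduce the $1$-form
\begin{equation}\label{eq:alpha}
\alpha:=\scalar{iz}{dz}+\frac{d\theta}{2L^2}+\scalar{p(t)}{x}\,dt,
\end{equation}
which is of class $C^1$ on $\Omega$ and $T$-periodic in $\theta$.

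\begin{proposition}\label{prop:reg}
There are smooth matrix-valued functions $F$ and $G$ on $\C^{d+1}\setminus\{0\}$, positively homogeneous of degrees $9$ and $14$, such that the system
\begin{equation}\label{eq:sys}
z'=iz+F(z)\,p(t),\qquad \theta'=|z|^6+G(z)\,p(t),\qquad\text{where } t=\theta+\kappa(z),\quad {}'=\frac{d}{ds},
\end{equation}
has the following properties.
\begin{enumerate}
\item Its vector field $X$ is tangent to $Q\times\R$, and $d\alpha(X,V)=0$ for every vector $V$ tangent to $Q\times\R$.
\item Suppose that a solution in $Q\times\R$ satisfies $z(S)=z(0)$ and $\theta(S)=\theta(0)+T$ for some $S>0$. Then $x$, as a function of $t$, is a generalized $T$-periodic solution of \eqref{eq:kepler}, and $|x|\le2|z|^4$.
\end{enumerate}
\end{proposition}

We first work on $Q_0:=\{z\in Q:\xi_0\ne1\}$. This set is open and dense in $Q$: if $\xi_0=1$ at $z$, then $u_0=0$ there, and $\xi_0=\cos\varphi$ at $e^{i\varphi}z$. On $Q_0$ we define the velocity by
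\[
v:=\frac{\hat\xi}{L(1-\xi_0)}.
\]
For a pair $(x,v)$ with $x\neq0$ we write $\sigma:=\scalar{x}{v}$, $h:=\frac12|v|^2-1/|x|$ and $H:=h-\scalar{p(t)}{x}$.

\begin{lemma}\label{lem:change}
The map $z\mapsto(x,v)$ is a diffeomorphism of $Q_0$ onto $\{(x,v):x\ne0,\ h<0\}$, whose inverse is determined by
\begin{equation}\label{eq:inverse}
r=|x|,\qquad h=-\frac1{2L^2},\qquad \xi=\Big(1-\frac r{L^2},\ \frac{rv}{L}\Big),\qquad u=\Big(-\frac\sigma L,\ \sigma v-\frac xr\Big).
\end{equation}
Moreover, $\alpha=\scalar{v}{dx}-H\,dt-\frac12d\sigma$ on $Q_0\times\R$.
\end{lemma}

\begin{proof}
On $Q$ we have
\begin{equation}\label{eq:ortho}
|\hat\xi|^2=1-\xi_0^2,\qquad |\hat u|^2=1-u_0^2,\qquad \scalar{\hat u}{\hat\xi}=-u_0\xi_0,\qquad \scalar{\hat\xi}{d\hat\xi}=-\xi_0\,d\xi_0.
\end{equation}
Inserting these relations in the definitions of $x$ and $v$ gives $|x|=r$, $r|v|^2=1+\xi_0$ and $\sigma=-Lu_0$, and \eqref{eq:inverse} follows. Conversely, given $(x,v)$ with $x\neq0$ and $h<0$, define $r$, $L>0$, $\xi$ and $u$ by \eqref{eq:inverse}. The identity $|v|^2=2/r-1/L^2$ shows that $u$ and $\xi$ are orthonormal. Also $\xi_0\ne1$, and substitution in the definitions of $x$ and $v$ returns the given pair.

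Next, by \eqref{eq:ortho},
\[
-\frac{\scalar{x}{d(Lv)}}{L^2}
=\Big\langle(1-\xi_0)\hat u+u_0\hat\xi,\ \frac{d\hat\xi}{1-\xi_0}+\frac{\hat\xi\,d\xi_0}{(1-\xi_0)^2}\Big\rangle
=\scalar{\hat u}{d\hat\xi}+\frac{-2\xi_0+(1+\xi_0)}{1-\xi_0}\,u_0\,d\xi_0=\scalar{u}{d\xi}.
\]
Since $\scalar{\xi}{du}=-\scalar{u}{d\xi}$ and $\theta=t+L^2\sigma$, we obtain
\[
\scalar{iz}{dz}=L\scalar{u}{d\xi}=-\scalar{x}{dv}-\sigma\frac{dL}L,\qquad
\frac{d\theta}{2L^2}=-h\,dt+\frac12\,d\sigma+\sigma\frac{dL}L.
\]
Adding these and using $-\scalar{x}{dv}=\scalar{v}{dx}-d\sigma$ gives the formula for $\alpha$.
\end{proof}

\begin{lemma}\label{lem:equations}
In the variables $(z,\theta)\in Q_0\times\R$, and with the independent variable $s$ defined by $t'=Lr$, equation \eqref{eq:kepler} takes the form \eqref{eq:sys}.
\end{lemma}

\begin{proof}
Along a solution of \eqref{eq:kepler} with $v=\dot x$ and $h<0$,
\[
\dot r=\sigma/r,\qquad \dot\sigma=\xi_0/r+\scalar{x}{p},\qquad \dot h=\scalar{v}{p}.
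\]
Hence $q:=L'/L=L^4\scalar{\hat\xi}{p}$. Differentiating \eqref{eq:inverse} and $\theta=t-L^3u_0$ we find
\begin{equation}\label{eq:explicit}
\begin{gathered}
\begin{aligned}
\xi_0'&=u_0+2(1-\xi_0)q, &\qquad \hat\xi'&=\hat u+r^2p-q\hat\xi,\\
u_0'&=-\xi_0-r\scalar{x}{p}-qu_0, &\qquad \hat u'&=-\hat\xi+L^2\scalar{x}{p}\hat\xi-L^2ru_0\,p,
\end{aligned}\\
\theta'/L^3=1+r\scalar{x}{p}-2qu_0.
\end{gathered}
\end{equation}
By \eqref{eq:xt}, each term involving $p$ or $q$ has the form $L^4P(u,\xi)\,p$, where $P$ is a matrix of polynomials. Since $z'=\frac q2z+\sqrt{L/2}\,(u'+i\xi')$, we arrive at \eqref{eq:sys}, where $F$ and $G$ are polynomial in $(u,\xi)$ up to the factors $L^{9/2}=|z|^9$ and $L^7=|z|^{14}$. These expressions define $F$ and $G$ for all $z\ne0$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:reg}]
By Lemma~\ref{lem:equations}, $X$ is tangent to $Q_0\times\R$, where it corresponds to $Lr\,(\partial_vH,-\partial_xH,1)$ in the variables $(x,v,t)$. This vector lies in the kernel of $\sum_jdv_j\wedge dx_j-dH\wedge dt$, which equals $d\alpha$ by Lemma~\ref{lem:change}. By density and continuity, the first assertion holds on all of $Q\times\R$, and so do \eqref{eq:explicit} and $t'=Lr$.

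Now take a solution as in the second assertion. Since $X$ is $T$-periodic in $\theta$, it extends to $\R$ with $z(s+S)=z(s)$ and $t(s+S)=t(s)+T$. If $r(s_*)=0$, then at $s_*$ we have $\xi_0=1$, $\hat\xi=0$, $u_0=0$ and, by \eqref{eq:explicit},
\begin{equation}\label{eq:transversal}
\hat\xi'(s_*)=\hat u(s_*),\qquad |\hat u(s_*)|=1.
\end{equation}
So the zeros of $r=|x|$ are isolated, and $t'=Lr$ shows that $s\mapsto t$ is a homeomorphism of $\R$. Thus $x$ is a continuous $T$-periodic function of $t$ with a discrete set of zeros, and it solves \eqref{eq:kepler} elsewhere by Lemma~\ref{lem:equations}.

The energy $h=-1/(2L^2)$ is continuous across collisions. As for the direction, \eqref{eq:transversal} shows that $e:=\hat\xi/|\hat\xi|$ tends to $\pm\hat u(s_*)$ as $s\to s_*^\pm$. Hence, by \eqref{eq:ortho},
\[
\frac{x}{|x|}=-\hat u-\frac{u_0\hat\xi}{1-\xi_0}=-\hat u+\frac{1+\xi_0}{\xi_0}\scalar{\hat u}{e}\,e\ \longrightarrow\ \hat u(s_*)
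\]
from both sides. Finally, $|x|=L^2(1-\xi_0)\le2|z|^4$.
\end{proof}

\section{Almost closed orbits near the centre}\label{sec:almost}

For $p\equiv0$ the solutions of \eqref{eq:sys} with $\theta(0)=0$ are $z=e^{is}z(0)$, $\theta=s|z(0)|^6$. Given a positive integer $n$, put
\[
\eps:=\Big(\frac{T}{2\pi n}\Big)^{1/6},\qquad \Sigma:=\{\zeta\in Q:|\zeta|=1\}.
\]
The unperturbed orbits starting on $\eps\Sigma$ are those that make exactly $n$ revolutions while $\theta$ increases by $T$. The set $\Sigma$ is defined by three real equations, $|\zeta|^2=1$ and $\zeta\cdot\zeta=0$, whose gradients are twice the vectors
\begin{equation}\label{eq:normal}
\zeta,\qquad\bar\zeta,\qquad i\bar\zeta.
\end{equation}
These are orthonormal on $\Sigma$. So $\Sigma$ is a non-empty compact manifold without boundary, and \eqref{eq:normal} is an orthonormal basis of its normal space at $\zeta$.

\begin{proposition}\label{prop:almost}
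For every large $n$ there are $C^1$ maps $a,b\colon\Sigma\to Q$ and $S\colon\Sigma\to(0,\infty)$ such that the solution of \eqref{eq:sys} leaving $(\eps a(\zeta),0)$ at $s=0$ reaches $(\eps b(\zeta),T)$ at $s=S(\zeta)$, and
\begin{equation}\label{eq:ab}
a(\zeta)=\zeta+O_1(\eps^2),\qquad b(\zeta)=\zeta+O_1(\eps^2),\qquad \scalar{b(\zeta)-a(\zeta)}{i\zeta}=0.
\end{equation}
For this solution,
\begin{equation}\label{eq:along}
S(\zeta)=2\pi n+O(\eps^2),\qquad z(s)=\eps e^{is}\big(\zeta+O(\eps^2)\big)\quad\text{for }0\le s\le S(\zeta).
\end{equation}
\end{proposition}

The reason is that the perturbation has relative size $\eps^8$ and acts over an interval of length about $T\eps^{-6}$. The next lemma makes this precise.

\begin{lemma}\label{lem:flow}
Let $n$ be large and $\frac12\le|y_0|\le2$. The solution of \eqref{eq:sys} leaving $(\eps y_0,0)$ at $s=0$ exists for $0\le s\le2\pi n+1$ and, as a function of $(s,y_0)$, satisfies
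\[
z/\eps=e^{is}y_0+O_1(\eps^2),\qquad \theta=s\eps^6|y_0|^6+O_1(\eps^2).
\]
\end{lemma}

\begin{proof}
We vary the constants, writing $z=\eps e^{is}y$ and $\theta=\vartheta+s\eps^6|y|^6$. By homogeneity, \eqref{eq:sys} becomes
\[
y'=\eps^8e^{-is}F(e^{is}y)\,p(t),\qquad
\vartheta'=\eps^{14}G(e^{is}y)\,p(t)-6s\eps^6|y|^4\scalar{y}{y'},
\]
where $t=\vartheta+s\eps^6|y|^6+\eps^6\kappa(e^{is}y)$. After substituting the first equation in the second, this is a $C^1$ system $Y'=f(s,Y)$ for $Y=(y,\vartheta)$. On our interval $s\eps^6\le2T$, and $p$ and $\dot p$ are bounded. Therefore
\[
|f|+\|\partial_Yf\|\le C\eps^8\qquad\text{for }\tfrac14\le|y|\le4,\quad\vartheta\in\R.
\]
While the solution stays in this region, $|Y(s)-Y(0)|\le C\eps^8s\le2CT\eps^2$. For large $n$ it therefore exists, and stays there, on the whole interval. Gronwall's inequality for the variational equation gives
\[
\Big\|\frac{\partial Y(s)}{\partial Y(0)}-\mathrm{Id}\Big\|\le e^{C\eps^8s}-1=O(\eps^2).
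\]
Since also $\partial_sY=O(\eps^8)$, we have $Y=(y_0,0)+O_1(\eps^2)$. Returning to $(z,\theta)$ proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:almost}]
In Lemma~\ref{lem:flow} take $y_0=\rho\zeta$ and $s=2\pi n+\varphi$, with $\zeta\in\Sigma$ and $(\rho,\varphi)\in R:=[\frac12,2]\times[-1,1]$. As a function of $(\rho,\varphi,\zeta)$, the endpoint $(z,\theta)$ satisfies
\[
\frac\theta T=\rho^6+O_1(\eps^2),\qquad \frac{\scalar{z}{i\zeta}}{\eps\rho}=\sin\varphi+O_1(\eps^2).
\]
Take the sixth root of the first relation and the arcsine of the second. The two conditions $\theta=T$ and $\scalar{z}{i\zeta}=0$ then read
\[
(\rho,\varphi)=(1,0)+E(\rho,\varphi,\zeta),\qquad\text{with } E=O_1(\eps^2).
\]
For large $n$ and each $\zeta$, the right-hand side is a contraction of $R$ into its interior. By the implicit function theorem, its unique fixed point is a $C^1$ function of $\zeta$, with derivative $(\mathrm{Id}-\partial_{(\rho,\varphi)}E)^{-1}\partial_\zeta E$. Hence $(\rho(\zeta),\varphi(\zeta))=(1,0)+O_1(\eps^2)$.

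Set $a:=\rho\zeta$, $S:=2\pi n+\varphi$ and $b:=z(S)/\eps$. Then $b\in Q$ because $X$ is tangent to $Q\times\R$, and both $a$ and $b$ are orthogonal to $i\zeta$. The remaining estimates follow from Lemma~\ref{lem:flow}.
\end{proof}

\section{Periodic generalized solutions in any dimension}\label{sec:periodic}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $p\in C^1(\R/T\Z;\R^d)$. For every sufficiently large integer $n$, equation \eqref{eq:kepler} has a generalized $T$-periodic solution $x_n$ with
\[
0<\max_t|x_n(t)|\le3\Big(\frac{T}{2\pi n}\Big)^{2/3}.
\]
In particular, it has infinitely many generalized $T$-periodic solutions.
\end{theorem}

We have to find a zero of the gap $\delta(\zeta):=b(\zeta)-a(\zeta)$. Let $\gamma_\zeta$ be the arc of orbit given by Proposition~\ref{prop:almost}, parametrized by $\mu=s/S(\zeta)\in[0,1]$. We continue it by the segment
\[
c_\zeta(\mu):=\big(\eps b(\zeta)-\mu\eps\delta(\zeta),\,T\big),\qquad\mu\in[0,1],
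\]
which lies in $\Omega$ for large $n$ by \eqref{eq:ab}. The two paths form a loop when $\theta$ is taken modulo $T$. Its action is
\[
\Acal(\zeta):=\int_{\gamma_\zeta}\alpha+\int_{c_\zeta}\alpha.
\]

\begin{lemma}\label{lem:action}
The function $\Acal$ is of class $C^1$ on $\Sigma$ and, for $\eta\in T_\zeta\Sigma$ and $\delta=\delta(\zeta)$,
\[
d\Acal(\zeta)[\eta]=2\eps^2\big(\scalar{i\delta}{\eta}+O(\eps^2)\,|\delta|\,|\eta|\big).
\]
\end{lemma}

\begin{proof}
For a $C^1$ family of paths $\Gamma(\lambda,\cdot)\colon[0,1]\to\Omega$, Stokes' formula on a rectangle gives
\[
\frac{d}{d\lambda}\int_{\Gamma(\lambda,\cdot)}\alpha=\int_0^1d\alpha(\partial_\lambda\Gamma,\partial_\mu\Gamma)\,d\mu+\Big[\alpha(\partial_\lambda\Gamma)\Big]_{\mu=0}^{\mu=1}.
\]
(Stokes' formula extends from smooth maps to $C^1$ maps by approximation.) We apply this to $\gamma_\zeta$ and to $c_\zeta$, letting $\zeta$ move on $\Sigma$ with velocity $\eta$. The boundary terms cancel, because $\alpha$ is $T$-periodic in $\theta$. The integral along $\gamma_\zeta$ vanishes by the first part of Proposition~\ref{prop:reg}. What remains is
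\[
d\Acal(\zeta)[\eta]=\int_0^1d\alpha_{c_\zeta(\mu)}\big((V_\mu,0),(W,0)\big)\,d\mu,
\qquad V_\mu=\eps\big(\eta+O(\eps^2)|\eta|\big),\quad W=-\eps\delta,
\]
where the expression for $V_\mu$ comes from \eqref{eq:ab}. On $\{\theta=T\}$ we have $dt=d\kappa$, so \eqref{eq:alpha} gives
\[
d\alpha\big((V,0),(W,0)\big)=2\scalar{iV}{W}+\big(\scalar{p(t)}{dx}\wedge d\kappa\big)(V,W).
\]
Along $c_\zeta$, homogeneity gives $dx=O(\eps^3)$ and $d\kappa=O(\eps^5)$, so the last term is $O(\eps^8)|V||W|$. The lemma follows, since $-\scalar{i\eta}{\delta}=\scalar{i\delta}{\eta}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\zeta$ be a maximum point of $\Acal$ on $\Sigma$, and let $a$, $b$, $\delta$ be evaluated at $\zeta$. By Lemma~\ref{lem:action}, the component of $i\delta$ tangent to $\Sigma$ is $O(\eps^2)|\delta|$.

We estimate its normal component in the basis \eqref{eq:normal}. First, $\scalar{i\delta}{\zeta}=-\scalar{\delta}{i\zeta}=0$ by \eqref{eq:ab}. The components along $\bar\zeta$ and $i\bar\zeta$ are the real and imaginary parts of $i\delta\cdot\zeta$. They are $O(\eps^2)|\delta|$ as well, because $a,b\in Q$ implies
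\[
0=b\cdot b-a\cdot a=\delta\cdot(a+b)=2\,\delta\cdot\zeta+O(\eps^2)|\delta|.
\]
Altogether $|\delta|\le C\eps^2|\delta|$ with $C$ independent of $n$. For large $n$ this forces $\delta=0$.

By Proposition~\ref{prop:reg}, the orbit $\gamma_\zeta$ gives a generalized $T$-periodic solution $x_n$. By \eqref{eq:along}, $|x_n|\le2|z|^4\le3\eps^4$ for large $n$. Since its collisions are discrete, $x_n\not\equiv0$. The numbers $\max|x_n|$ are thus positive and tend to zero, so infinitely many of the $x_n$ are distinct.
\end{proof}

\begin{remark}
The proof also covers the forces considered in \cite{Zhao}. Let $U(t,x)$ be $T$-periodic in $t$ and defined for small $|x|$, with $U$ and $\nabla_xU$ of class $C^1$. Restrict to small $|z|$, replace $\scalar{p(t)}{x}$ by $U(t,x)$ in $H$ and $\alpha$, and replace $p(t)$ by $\nabla_xU(t,x)$ elsewhere. Lemma~\ref{lem:equations} does not differentiate the force, and Lemma~\ref{lem:flow} uses only a $C^1$ bound for it. In Lemma~\ref{lem:action} one has $d(U\,dt)=\scalar{\nabla_xU}{dx}\wedge dt$. So Theorem~\ref{thm:main} holds for $\ddot x=-x/|x|^3+\nabla_xU(t,x)$.
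\end{remark}

\appendix

\section{The planar solutions as antiperiodic critical points}\label{app:LC}

Let $d=2$ and identify $\R^2$ with $\C$, so that $x$, $v$, $p$, $\hat u$ and $\hat\xi$ are now complex numbers. The functional in \cite[Theorem 5.1]{BOV} is defined on the non-zero elements of $W_{-1}:=\{w\in H^1(0,1;\C):w(1)=-w(0)\}$ by
\[
\BLC(w):=\int_0^1\Big[\frac{2|w_\tau|^2}{\Lcal(w)}+\Lcal(w)\big(1+|w|^2\scalar{p(t_w)}{w^2}\big)\Big]d\tau,
\]
where $\Lcal(w):=T/\int_0^1|w|^2$ and $t_w(\tau):=\Lcal(w)\int_0^\tau|w|^2$, and the subscript $\tau$ denotes a derivative.

\begin{proposition}
For every large odd $n$ there is a critical point $w$ of $\BLC$ in $W_{-1}\setminus\{0\}$ such that $x_n\circ t_w=w^2$. In particular, $\BLC$ has infinitely many critical points in $W_{-1}$, and they correspond to infinitely many generalized $T$-periodic solutions.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct the Levi-Civita lift of $x=x_n$ (compare \cite[Section 4.1]{BOZ}) and determine its parity. On each interval free of collisions choose a continuous $w$ with $w^2=x$, and put $\omega:=\bar wv/2$. From \eqref{eq:inverse} and $\bar xv^2=2\sigma v-|v|^2x$ we get
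\[
w^2=x,\qquad 2w\omega=L\hat\xi,\qquad 4L^2\omega^2=2L^2\hat u+x.
\]
The right-hand sides are continuous and $S$-periodic in $s$, and at a collision they equal $0$, $0$ and $2L^2\hat u\ne0$. We can therefore choose the signs on successive intervals so that $(w,\omega)$ extends to a continuous, nowhere vanishing function of $s\in\R$. Then $(w,\omega)(s+S)=\nu\,(w,\omega)(s)$ for a constant $\nu\in\{1,-1\}$. Moreover,
\[
(2L\omega\pm iw)^2=2L^2g_\pm,\qquad\text{where } g_\pm:=\hat u\pm i\hat\xi.
\]
By \eqref{eq:along}, on $[0,S]$ and up to errors $O(\eps^2)$, we have $u(s)=u(0)\cos s-\xi(0)\sin s$ and $\xi(s)=u(0)\sin s+\xi(0)\cos s$. Hence $g_\pm(s)=e^{\pm is}g_\pm(0)+O(\eps^2)$. Since $u$ and $\xi$ are orthonormal,
\[
|g_+|^2+|g_-|^2=2(2-u_0^2-\xi_0^2)\ge2,
\]
so $|g_\pm(0)|\ge1$ for one of the two signs. As $S=2\pi n+O(\eps^2)$, the corresponding loop $g_\pm$ winds $\pm n$ times around the origin. Therefore $\nu=(-1)^n=-1$.

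\textbf{Step 2.} We show that $w$ is critical. Let $s_0$ be the value of $s$ at which $t=0$, put $\ell:=\int_0^SL\,ds$, and use $\tau:=\ell^{-1}\int_{s_0}^sL\,ds$ as the independent variable. Then $dt/d\tau=\ell|w|^2$, and $t=T$ at $\tau=1$. So $\ell=\Lcal(w)$ and $t=t_w$. From \eqref{eq:kepler} and the definitions of $\omega$, $h$ and $H$,
\begin{equation}\label{eq:LC}
w_\tau=\ell\omega,\qquad 2\omega_\tau=\ell\big(hw+|w|^2\bar wp\big),\qquad H_\tau=-\ell|w|^2\scalar{\dot p}{w^2},\qquad 2|\omega|^2=1+h|w|^2.
\end{equation}
These identities hold away from collisions, and then everywhere, because $w$, $\omega$, $H$ and the right-hand sides are continuous. In particular $w\in W_{-1}$.

Keeping the function $H(\tau)$ fixed, define a $C^1$ functional on $W_{-1}\times C^1([0,1])\times(0,\infty)$ by
\[
\Lambda(\tilde w,\tilde t,\tilde\ell):=\int_0^1\Big[\frac{2|\tilde w_\tau|^2}{\tilde\ell}+\tilde\ell\big(1+|\tilde w|^2\scalar{p(\tilde t)}{\tilde w^2}\big)+H\big(\tilde\ell|\tilde w|^2-\tilde t_\tau\big)\Big]d\tau.
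\]
Then $\BLC(\tilde w)=\Lambda(\tilde w,t_{\tilde w},\Lcal(\tilde w))$, and $t_{\tilde w}$ always has the boundary values $0$ and $T$. By the chain rule, it suffices to show that the derivative of $\Lambda$ at $(w,t,\ell)$ vanishes in every direction $(\psi,\chi,m)$ with $\chi(0)=\chi(1)=0$. We integrate by parts. There are no boundary terms, since $\omega$ and $\psi$ are both antiperiodic, and the derivative equals
\[
\int_0^1\Big[2\big\langle\ell(hw+|w|^2\bar wp)-2\omega_\tau,\ \psi\big\rangle+\big(H_\tau+\ell|w|^2\scalar{\dot p}{w^2}\big)\chi+\big(1+h|w|^2-2|\omega|^2\big)m\Big]d\tau.
\]
This is zero by \eqref{eq:LC}. Finally, $w$ determines $x_n$, and infinitely many of the $x_n$ with $n$ odd are distinct by the bound in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
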